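\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\GL}{{\mathrm {GL}}}
\newcommand{\SL}{{\mathrm {SL}}}
\newcommand{\PSL}{{\mathrm {PSL}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{{\mathrm {Aut}}}
\newcommand{\Irr}{{\mathrm {Irr}}}
\newcommand{\Syl}{{\mathrm {Syl}}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\acd}{\mathrm{acd}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}

\title[average character degree and Sylow subgroups]
{On the average character degree\\ and the action on Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
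We give a short proof of the theorem of A.~Moret\'o and H.\,N.~Nguyen
that a finite group with average character degree less than $16/5$ is
solvable. The proof does not use the classification of finite simple
groups, whose role is taken over by a count of orbits on Sylow
subgroups.
\end{abstract}

\maketitle


\section{Introduction}

A finite group whose irreducible characters have small degrees is
expected to be close to abelian, even when the degrees are only small
on average. To make this precise, we write $\Irr(G)$ for the set of
complex irreducible characters of a finite group $G$, and we define
the \emph{character degree sum} and the \emph{average character
degree} of $G$ by
\[T(G):=\sum_{\chi\in\Irr(G)}\chi(1)\qquad\text{and}\qquad
\acd(G):=\frac{T(G)}{|\Irr(G)|}.\]
K.~Magaard and H.\,P.~Tong-Viet~\cite{mt} showed that $\acd(G)<2$
forces $G$ to be solvable. I.\,M.~Isaacs, M.~Loukaki and
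A.~Moret\'o~\cite{ilm} raised the bound to $3$ and conjectured that
the optimal bound is $\acd(\Al_5)=16/5$. Their conjecture was
confirmed by Moret\'o and H.\,N.~Nguyen~\cite[Theorem~A]{mn}.

\begin{thmA}
Every finite group $G$ with $\acd(G)<16/5$ is solvable.
\end{thmA}

These three results rest on~\cite[Theorem~1.1]{mt}, which says that a
non-abelian minimal normal subgroup of $G$ has an irreducible
character of degree at least $5$ that extends to $G$. That theorem is
proved with the classification of finite simple groups. The later
generalizations of Theorem~A by G.~Qian~\cite{qian} and
Z.~Akhlaghi~\cite{akh} also go through extendible characters of this
kind. Moret\'o~\cite[Section~1]{mor} contrasts this dependence with
the analogous theorem on class sizes, and we know of no earlier proof
of Theorem~A that avoids the classification.

The purpose of this paper is to give such a proof. We observe that a
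character $\theta$ of a normal subgroup $N$ need not extend to $G$ in
order to be useful. It is enough that $\theta$ occurs in the
restriction of some character of $G$ with a multiplicity that is small
compared with $\theta(1)$, and the action of $G$ on the Sylow
subgroups of $N$ supplies such a $\theta$. Since $N$ does not have to
be minimal normal, the minimal counterexample and the reduction to
central products in~\cite{mn} also disappear. Besides textbook
material, which includes Burnside's $p^aq^b$ theorem, we use only the
classical list of finite linear groups of degrees $2$ and $3$, and the
character degrees of the covering groups of $\Al_5$, $\PSL_2(7)$ and
$\Al_6$. Both of these are also used in~\cite{mn}.

The same two observations give the following inequality.

\begin{thmB}
Let $N$ be a normal subgroup of a finite group $G$ and let $p$ be a
prime. If $N$ has more than one Sylow $p$-subgroup, then
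$T(G)\geq (p+1)T(G/N)$.
\end{thmB}

In particular, $T(G)\geq 6T(G/N)$ whenever $N$ is non-solvable. This
is~\cite[Theorem~1.2]{mt}, which was obtained from the classification
in answer to a question of Y.~Berkovich and A.~Mann.

Some parts of our argument come from earlier work. We weight a
character of degree $d$ by $5d-16$ as in~\cite{mn}, and the appeal to
linear groups of small degree follows~\cite{ilm,mn}.
Lemma~\ref{quotient} below is a special case of the relative bound
in~\cite[Theorem~3.2]{qian}. We prove it directly with character
triples, which are used in a similar way in~\cite{aaa}. The orbit
count in Lemma~\ref{sylow} is the one from the usual proof of Sylow's
theorem.

We prove Theorem~A in Section~\ref{section2}. Theorem~B and the case
of equality are treated in Section~\ref{section3}.


\section{Proof of Theorem A}\label{section2}

All groups are finite, and our notation follows~\cite{isa}. Let
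$N\trianglelefteq G$. We view $\Irr(G/N)$ as a subset of $\Irr(G)$ and
denote its complement by $\Irr(G|N)$. For $\theta\in\Irr(N)$, the set
of irreducible characters of $G$ lying over $\theta$ is
$\Irr(G|\theta)$, and $T(G|\theta)$ is the sum of their degrees. By
Clifford's theorem, these sets partition $\Irr(G)$ as $\theta$ runs
over representatives of the $G$-orbits on $\Irr(N)$.

Our first lemma replaces the use of extensions and Gallagher's
theorem.

\begin{lemma}\label{count}
Let $N\trianglelefteq G$, let $\xi$ be a character of $G$, and suppose
that $\theta\in\Irr(N)$ occurs in $\xi_N$ with multiplicity $m>0$.
Then
\[T(G|\theta)\geq \frac{\theta(1)}{m}\,T(G/N).\]
\end{lemma}

\begin{proof}
Let $\tau$ be the sum of the characters in $\Irr(G|\theta)$. By
Clifford's theorem, $\tau_N$ is a sum of $T(G|\theta)/\theta(1)$
conjugates of $\theta$, counted with repetition. Each of them has
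multiplicity $m$ in the $G$-invariant character $\xi_N$. Also,
$(\xi_N)^G=(1_N)^G\xi=\sum_\beta\beta(1)\beta\xi$, where $\beta$ runs
over $\Irr(G/N)$. Frobenius reciprocity now gives
\[\frac{m}{\theta(1)}\,T(G|\theta)=[\xi_N,\tau_N]
=\sum_{\beta}\beta(1)[\beta\xi,\tau].\]
Since $(\beta\xi)_N=\beta(1)\xi_N$ contains $\theta$, some irreducible
constituent of $\beta\xi$ lies over $\theta$. Thus
$[\beta\xi,\tau]\geq1$ for every $\beta$, and the last sum is at least
$T(G/N)$.
\end{proof}

The next lemma produces constituents for which $\theta(1)/m$ is large.

\begin{lemma}\label{sylow}
Let $N\trianglelefteq G$ have more than one Sylow $p$-subgroup, and
let $1_G+\xi$ be the permutation character of the conjugation action
of $G$ on $\Syl_p(N)$. Write $\xi_N=\sum_{i=1}^s m_i\theta_i$, where
the $\theta_i\in\Irr(N)$ are distinct and $m_i>0$. Then $s\geq1$, no
$\theta_i$ is principal, and
\[\sum_{i=1}^s m_i\bigl(\theta_i(1)-pm_i\bigr)\geq0.\]
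\end{lemma}

\begin{proof}
We have $s\geq1$ because $\xi(1)>0$. Fix $P\in\Syl_p(N)$. As $N$ is
transitive on $\Syl_p(N)$, no $\theta_i$ is principal, and
$[\xi_N,\xi_N]$ is the number of orbits of $\mathbf{N}_N(P)$ on
$\Syl_p(N)\setminus\{P\}$ (see Corollaries~5.15 and~5.16
of~\cite{isa}). Each of these orbits has size at least $p$, because
the $p$-group $P$ normalizes no other Sylow $p$-subgroup of $N$. Hence
\[\sum_i m_i\theta_i(1)=|\Syl_p(N)|-1\geq p[\xi_N,\xi_N]
=p\sum_i m_i^2.\qedhere\]
\end{proof}

If $N$ is non-solvable, then Lemma~\ref{sylow} applies for some prime
$p\geq5$. Otherwise the Sylow subgroups for these primes would
generate a nilpotent normal subgroup of index $2^a3^b$, and $N$ would
be solvable by Burnside's theorem~\cite[Theorem~3.10]{isa}.

The proof of Theorem~A splits according to whether some irreducible
representation of degree at most $3$ has non-solvable image. We first
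treat the case in which none does.

\begin{proposition}\label{large}
Let $M>1$ be a perfect normal subgroup of $G$. If every character in
$\Irr(G|M)$ has degree at least $4$, then $\acd(G)>16/5$.
\end{proposition}

\begin{proof}
Define the \emph{weight} of a set $X\subseteq\Irr(G)$ to be
$w(X):=\sum_{\chi\in X}(5\chi(1)-16)$. We must show that
$w(\Irr(G))>0$. If all the members of $X$ have degree at least $d$,
then
\begin{equation}\label{weight}
w(X)\geq\Bigl(5-\frac{16}{d}\Bigr)\sum_{\chi\in X}\chi(1).
\end{equation}
Put $t:=T(G/M)$. Taking $d=1$, we get $w(\Irr(G/M))\geq-11t$. Every
character in $\Irr(G|M)$ has positive weight, so it is enough to find
a subset of $\Irr(G|M)$ of weight greater than $11t$.

Apply Lemma~\ref{sylow} to $M$ with a prime $p\geq5$. In the notation
of that lemma, we have
\begin{equation}\label{five}
\sum_{i=1}^s m_i\bigl(\theta_i(1)-5m_i\bigr)\geq0,
\end{equation}
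so we may assume that $\theta_1(1)\geq5m_1$. Then
$T(G|\theta_1)\geq5t$ by Lemma~\ref{count}. If all the members of
$\Irr(G|\theta_1)$ have degree at least $6$, then this set has weight
at least $35t/3>11t$ by~\eqref{weight}, and we are done.

We may therefore assume that some $\chi\in\Irr(G|\theta_1)$ has degree
at most $5$. This forces $\theta_1(1)=5$, $m_1=1$ and
$\chi_M=\theta_1$. In particular, $\theta_1$ is $G$-invariant, and
$\Irr(G|\theta_1)$ has weight at least $9t$ by~\eqref{weight} with
$d=5$. It now suffices to find a non-principal $\theta\in\Irr(M)$ with
$\theta\neq\theta_1$ and $T(G|\theta)\geq4t$. Indeed, $\Irr(G|\theta)$
is then disjoint from $\Irr(G|\theta_1)$, and by~\eqref{weight} with
$d=4$ their union has weight at least $4t+9t>11t$.

Suppose that $s\geq2$. The first term of~\eqref{five} is zero, so
$\theta_i(1)\geq5m_i$ for some $i\geq2$. By Lemma~\ref{count}, we can
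take $\theta=\theta_i$.

Finally, suppose that $s=1$. Then $|\Syl_p(M)|=6$, and so $p=5$. Let
$K\trianglelefteq G$ be the kernel of the action of $M$ on
$\Syl_5(M)$. Then $M/K$ is a nontrivial perfect subgroup of $\Al_6$.
It is a proper subgroup, since it has at most six Sylow $5$-subgroups
and $\Al_6$ has $36$. Proper subgroups of $\Al_6$ have index at least
$6$, so $|M/K|\leq60$ and hence $M/K\cong\Al_5$. Conjugation now
defines a homomorphism $G\to\Aut(M/K)\cong\Sy_5$ that maps $M$ onto
$\Al_5$. The standard character of degree $4$ of $\Sy_5$ pulls back to
a character of $G$ whose restriction $\theta$ to $M$ is irreducible.
Lemma~\ref{count} yields $T(G|\theta)\geq4t$, as required.
\end{proof}

In the other case, $G$ will have one of three simple groups as a
quotient.

\begin{lemma}\label{quotient}
Let $C\trianglelefteq G$ with $G/C\cong\Al_5$, $\PSL_2(7)$ or $\Al_6$.
Then, for every $\varphi\in\Irr(C)$, the average degree of the members
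of $\Irr(G|\varphi)$ is at least $16/5$. Consequently,
$\acd(G)\geq16/5$.
\end{lemma}

\begin{proof}
A non-abelian simple group has no nontrivial action on fewer than five
points. So if $\varphi$ is not $G$-invariant, then it has at least
five conjugates, and every member of $\Irr(G|\varphi)$ has degree at
least $5$.

Suppose that $\varphi$ is $G$-invariant, and let $\Gamma$ be the Schur
covering group of $G/C$. By Theorem~11.28 and Lemma~11.24
of~\cite{isa}, there exist $\lambda\in\Irr(\bZ(\Gamma))$ and a
bijection $\Irr(\Gamma|\lambda)\to\Irr(G|\varphi)$ that multiplies all
degrees by $\varphi(1)$. According to~\cite{atlas}, the possibilities
are as follows.
\[
\begin{array}{c|c|l|c}
\Gamma & \text{order of }\lambda &
\text{degrees in }\Irr(\Gamma|\lambda) & \text{average}\\ \hline
\SL_2(5)    & 1 & 1,3,3,4,5       & 16/5\\
            & 2 & 2,2,4,6         & 7/2\\ \hline
\SL_2(7)    & 1 & 1,3,3,6,7,8     & 14/3\\
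            & 2 & 4,4,6,6,8       & 28/5\\ \hline
6\cdot\Al_6 & 1 & 1,5,5,8,8,9,10  & 46/7\\
            & 2 & 4,4,8,8,10,10   & 22/3\\
            & 3 & 3,3,6,9,15      & 36/5\\
            & 6 & 6,6,12,12       & 9
\end{array}
\]
Every entry in the last column is at least $16/5$.
\end{proof}

It remains to recall the classical result on linear groups
(see~\cite[Chapters~III and~V]{bli}): \emph{if $L$ is a non-solvable
finite irreducible subgroup of $\GL(2,\CC)$ or $\GL(3,\CC)$, then
$L/\bZ(L)$ is isomorphic to $\Al_5$, $\PSL_2(7)$ or $\Al_6$.} This is
often stated for primitive groups only, but an imprimitive irreducible
group of degree $2$ or $3$ has an abelian normal subgroup with
quotient inside $\Sy_3$, and so is solvable.

\begin{proof}[Proof of Theorem A]
Let $G$ be non-solvable and let $M>1$ be the last term of its derived
series. We show that $\acd(G)\geq16/5$. By Proposition~\ref{large}, we
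may assume that some $\chi\in\Irr(G|M)$ has degree at most $3$. As
$M\nsubseteq\Ker(\chi)$, the group $G/\Ker(\chi)$ is non-solvable, and
it is an irreducible linear group of degree $2$ or $3$. Thus $G$ has a
quotient isomorphic to $\Al_5$, $\PSL_2(7)$ or $\Al_6$, and
Lemma~\ref{quotient} applies.
\end{proof}


\section{Character degree sums and other remarks}\label{section3}

Theorem~B needs only the first two lemmas.

\begin{proof}[Proof of Theorem B]
In the notation of Lemma~\ref{sylow}, we have $\theta_i(1)\geq pm_i$
for some $i$. Since $\theta_i$ is non-principal, Lemma~\ref{count}
gives
\[T(G)\geq T(G/N)+T(G|\theta_i)\geq(p+1)T(G/N).\qedhere\]
\end{proof}

The extremal groups in Theorem~A can also be read off from the proof.
Suppose that $G$ is non-solvable and $\acd(G)=16/5$. The inequality in
Proposition~\ref{large} is strict, so $G$ has a normal subgroup $C$ as
in Lemma~\ref{quotient}, and all the averages in that lemma equal
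$16/5$. Hence $G/C\cong\Al_5$, and every $\varphi\in\Irr(C)$ is
linear, is $G$-invariant, and belongs to the first row of the table.
In particular, every $\varphi$ extends to a linear character of $G$.
It follows that $C\cap G'=1$, so that
$G=G'\times C\cong\Al_5\times C$ with $C$ abelian. Conversely, all
such products have average character degree $16/5$.

We do not reprove the variation for characters of even degree given
in~\cite[Theorem~B]{mn}. With the convention adopted there that an
empty average is $0$, its hypothesis holds for all groups of odd
order, so that statement contains the Feit--Thompson theorem.


\end{document}
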